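# The equivariant coarse Novikov conjecture without bounded distortion

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let a countable group $\Gamma$ act properly and isometrically on a space $X$ of bounded geometry, with stabilizers of bounded order. Suppose that $X/\Gamma$ coarsely embeds into Hilbert space. We prove that the equivariant coarse assembly map is injective if the orbits embed with common control functions. This condition is automatic for finitely generated linear groups, solvable groups and their iterated extensions, so for these groups no distortion hypothesis is needed. We also construct a free action of a locally finite group, with bounded distortion and with a ray as quotient, whose assembly map is not rationally injective. Thus the theorem of Fu, Wang and Yu is false as stated, and our results both correct and extend it.

## 1. Introduction

A *$\Gamma$-space* is a discrete metric space $X$ of bounded geometry with a proper isometric action of a countable group $\Gamma$. It has *bounded stabilizers* if $\sup_x|\Gamma_x|<\infty$. The equivariant coarse Novikov conjecture asserts the injectivity of
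$$\mu_X^\Gamma:\varinjlim_R K_*^\Gamma(P_R(X))\longrightarrow K_*(C^*(X)^\Gamma).$$
A space is *embeddable* if it coarsely embeds into Hilbert space. A family is *equi-embeddable* if its members embed with the same control functions.

### Previous results

Fu, Wang and Yu [FWY, Theorem 1.2] state that $\mu_X^\Gamma$ is injective if $\Gamma$ and $X/\Gamma$ are embeddable and the action has *bounded distortion*. This means that $X=\bigsqcup_\gamma\gamma Y$ for some $Y$ with $\sup_{y\in Y}d(\gamma y,y)<\infty$ for every $\gamma$. In particular, the action is free. The cases $\Gamma=1$ and $X=\Gamma$ are due to Yu [Y] and Skandalis–Tu–Yu [STY]. The strongest later results that we know are these.

- For embeddable $X/\Gamma$, the map is bijective if $\Gamma$ is amenable and the orbits are uniformly equivariantly coarsely equivalent (Deng–Fu–Wang [DFW]), or if $\Gamma$ is a-T-menable and the action has controlled distortion (Fu–Zhang [FZ]).
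- It is injective if the action is free and $X$ itself is embeddable (Guo [G]).
- It is rationally injective if $\Gamma$ is torsion-free and $X$ has an equivariant coarse embedding into an admissible Hilbert–Hadamard space (Guo–Wang–Wu–Yu [GWWY]).
- Deng [D] treats $X=\Gamma$ when $\Gamma$ is an extension of two embeddable groups. Deng–Guo [DeG] treat coarse fibrations when $\Gamma=1$.

### New results

Let $\mathcal L$ be the smallest class of countable groups that is closed under subgroups and extensions and contains the finitely generated linear groups over all fields, the discrete subgroups of every $GL_n(\mathbb R)$, and the abelian groups.

**Theorem 1.** *Let $X$ be a $\Gamma$-space with bounded stabilizers such that $X/\Gamma$ is embeddable. Then $\mu_X^\Gamma$ is injective in each of the following cases.*

*(a) $\Gamma\in\mathcal L$.*

*(b) $\Gamma$ is embeddable, and there is a set $Y$ of orbit representatives such that $\{\gamma: d(\gamma y,y)\le R\text{ for some }y\in Y\}$ is finite for every $R$.*

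*(c) The orbits are equi-embeddable.*

*If in addition $\Gamma$ is amenable, then $\mu_X^\Gamma$ is bijective.*

Stabilizers are automatically bounded when $\Gamma$ is virtually torsion-free. So, by Selberg's lemma, for a finitely generated linear group in characteristic zero the only hypothesis left is that $X/\Gamma$ be embeddable.

Case (c) is a special case of the next theorem. A map is *bornologous* if for each $R$ it sends pairs at distance at most $R$ to pairs at uniformly bounded distance.

**Theorem 2.** *For $0\le i\le m$, let $X_i$ be a $\Gamma_i$-space with bounded stabilizers, where $X_0$ is a point and $\Gamma_0=1$. Let $p_i:X_i\to X_{i-1}$ be bornologous and equivariant for a homomorphism $\Gamma_i\to\Gamma_{i-1}$. Suppose that, for all $i\geq 1$ and $R$, the preimages under $p_i$ of balls of radius $R$ are equi-embeddable. Then $\mu_{X_m}^{\Gamma_m}$ is injective. It is bijective if all $\Gamma_i$ are amenable.*

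The case $m=1$ gives Guo's theorem, and the tower $\Gamma\to\Gamma/N\to\mathrm{pt}$ gives Deng's theorem without coefficients. We do not recover [GWWY] or the surjectivity in [FZ].

Here is an example covered by Theorem 1(c) but by neither [FWY] nor [G]. Take a non-embeddable group $E$ with embeddable normal subgroup $N$ and embeddable quotient [AT]. Let $\mathbb Z$ act by a hyperbolic isometry on an invariant net $H$ in the hyperbolic plane, and let $N\times\mathbb Z$ act on $E\times H$.

Case (a) rests on a geometric result.

**Theorem 3.** *Let $\Gamma\in\mathcal L$. Every family of left-invariant metrics on $\Gamma$ with uniformly bounded geometry has property A uniformly.*

Ozawa [Oz] introduced uniform exactness of groups, and proved it for free groups and for fundamental groups of closed real hyperbolic manifolds. Theorem 3 is a statement of this kind for all finitely generated linear groups. Our proof does not use his results.

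Finally, some condition on $\Gamma$ or on the orbits is necessary, and bounded distortion is not sufficient.

**Theorem 4.** *There are a locally finite $2$-group $\Gamma$ and a free $\Gamma$-space $X$ such that:*

1. *$X/\Gamma$ is isometric to $\mathbb N$;*
2. *$\sup_{x\in X}d(\gamma x,x)<\infty$ for every $\gamma\in\Gamma$;*
3. *the kernel of $\mu_X^\Gamma$ contains an element of infinite order.*

Locally finite groups are amenable, hence embeddable, so Theorem 4 contradicts [FWY, Theorem 1.2]. The proof there appears to need that elements moving some point of $Y$ a bounded distance lie in one finite set; see the set $\widetilde{F_i}$ in [FWY, §4]. Bounded distortion is the converse implication. Theorem 1(b) is the corrected statement. Theorem 4 also shows that (a) does not extend to all amenable groups, and that in (c) it is not enough for each orbit to be embeddable.

A counterexample to the non-equivariant conjecture was recently announced in [OA]. By [Y] its space is not embeddable, so it does not bear on [FWY]. We do not use it.

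Sections 2, 3 and 5 are independent of one another.

## 2. Proof of Theorem 2

We follow the groupoid method of [STY] and [G], with Higson's convexity argument [H]. The new step is Proposition 2.2.

We may assume that all actions are free. Indeed, let $Y$ be a set of orbit representatives in $X$, and give distinct points of $\Gamma\times Y$ the distance $1+d(\gamma y,\gamma'y')$. Since stabilizers are bounded, this is a free $\Gamma$-space. Its map to $X$ is an equivariant coarse equivalence and identifies the assembly maps. On Rips complexes, a homotopy inverse sends a vertex to the barycentre of its preimage. The maps $p_i$ lift equivariantly to these free spaces, and the hypotheses persist.

### 2.1. Results used

Let $G$ be a second countable, locally compact, Hausdorff étale groupoid. Let $\mathcal P_G$ be the localizing subcategory of $KK^G$ generated by the separable proper $G$-algebras.

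Pullback along a groupoid homomorphism, tensoring over $G^{(0)}$ with a fixed algebra, and the forgetful functors $KK^{G\ltimes V}\to KK^G$ preserve exact triangles and countable direct sums ([LG], [BP, §1]). The last two preserve properness. In particular, $\mathcal P_G$ is a tensor ideal.

A function $\psi:G\to\mathbb R$ is of *negative type* if it vanishes on units, $\psi(g^{-1})=\psi(g)$, and $\sum a_ia_j\psi(g_ig_j^{-1})\le0$ whenever the $g_i$ have a common source and the real numbers $a_i$ sum to zero. It is *locally proper* if $(\psi,r,s):G\to\mathbb R\times G^{(0)}\times G^{(0)}$ is proper.

**(F1)** (Bönicke–Proietti [BP, §3].) The Baum–Connes map of $G$ is bijective for coefficients in $\mathcal P_G$. A morphism that becomes invertible in $KK^H$ for every proper open subgroupoid $H$ induces an isomorphism on $K_*^{\rm top}(G;-)$.

**(F2)** (Tu [T, Proposition 3.8 and Théorème 9.3]; for this formulation see [BP].) If $G$ has a continuous, locally proper function of negative type, then $\mathcal P_G=KK^G$.

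**(F3)** (Guo [G, Theorem 1.1].) Let $X$ be a free $\Gamma$-space, and put $E_R=\{(y,x):d(x,y)\le R\}$. Then $\mu_X^\Gamma$ is isomorphic to the Baum–Connes map, with coefficients in $\ell^\infty(X,\mathcal K)^\Gamma$, of the groupoid
$$G(X,\Gamma)=\bigcup_R\overline{E_R/\Gamma}\subset\beta((X\times X)/\Gamma).$$

Recall also that a proper $G$-space $W$ has a *cut-off function*. This is a continuous $c:W\to[0,1]$ such that $\sum_g c(gw)=1$ for all $w$, and $\{(g,w):w\in L,\ gw\in\operatorname{supp}c\}$ is compact for compact $L\subset W$.

### 2.2. Second countable models

Let $X$ be a free $\Gamma$-space. A *translation* is an equivariant bijection of $X$ with bounded displacement.

Each $E_R$ is covered by the graphs of finitely many translations. To see this, view $E_R/\Gamma$ as the edge set of a multigraph of bounded degree on $X/\Gamma$. Colour the edges with finitely many colours so that distinct edges of the same colour share no vertex. Each edge is the graph of an equivariant bijection between two orbits. For each colour, combine these bijections, their inverses when the two orbits differ, and the identity on the remaining orbits.

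Fix a countable group $\Lambda$ of translations containing such a finite set for each $R$, and a set $Y$ of orbit representatives. Let $\mathcal C$ be a countable $\Lambda$-invariant Boolean algebra of subsets of $X$ that contains the singletons and the sets $\operatorname{Fix}(\lambda)$, $\lambda\in\Lambda$, and is closed under $C\mapsto\Gamma(C\cap Y)$. We can make $\mathcal C$ contain any prescribed countable family of sets. Let $\mathcal B$ consist of its $\Gamma$-invariant members.

Let $\Omega$ and $T$ be the Stone spaces of $\mathcal C$ and $\mathcal B$. They are compact and metrizable, and $X$ is dense in $\Omega$. The projection $\pi:\Omega\to T$ has a continuous section, dual to $C\mapsto\Gamma(C\cap Y)$.

Let $G$ be the quotient of $\Lambda\ltimes T$ that identifies $(\lambda,t)$ with $(\lambda',t)$ when $t$ lies in the clopen set determined by $\operatorname{Fix}(\lambda^{-1}\lambda')$. It is a second countable Hausdorff étale groupoid, covered by the compact open sets $[\lambda,T]$, and it acts on $\Omega$. We call $G$ a *model* of $X$. Write $\langle y,x\rangle=[\lambda,\pi x]$ for any $\lambda$ with $\lambda x=y$.

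The same construction with all subsets of $X$ yields $G(X,\Gamma)$. Hence $G(X,\Gamma)=G\ltimes\beta(X/\Gamma)$.

A *convex $G$-space* is a closed set $Z\subset T\times D$, with $D$ a compact metrizable convex set in a locally convex space, such that $Z\to T$ has convex fibres and a continuous section, together with a fibrewise affine action of $G$. A model is *good* if $C(Z)\in\mathcal P_G$ for some convex $G$-space $Z$.

**Lemma 2.1.** *If $X$ has a good model, then $\mu_X^\Gamma$ is injective. If one can take $Z=T$, it is bijective.*

*Proof.* By [STY, Lemma 4.1], the groupoids $G\ltimes\beta(X/\Gamma)$ and $G$ have the same Baum–Connes map for any coefficient algebra of the former. Both sides of this map commute with writing an algebra as the directed union of its separable $G$-subalgebras. By (F3), it therefore suffices to treat the Baum–Connes map of $G$ with separable coefficients $A$.

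Let $H\subset G$ be a proper open subgroupoid. Averaging the section of $Z$ with a cut-off function for $H$ gives an $H$-equivariant section over $H^{(0)}$. The linear homotopy to this section shows that $A\to A\otimes_TC(Z)$ restricts to an $H$-equivariant homotopy equivalence. By (F1), it induces an isomorphism on $K_*^{\rm top}(G;-)$.

Since $A\otimes_TC(Z)\in\mathcal P_G$, its Baum–Connes map is bijective. Both claims follow by naturality. ∎

### 2.3. The inductive step

The point has a good model, with $Z=T$. So Theorem 2 follows by induction from Lemma 2.1 and the next proposition.

**Proposition 2.2.** *Let $p:X\to X'$ be an equivariant bornologous map from a free $\Gamma$-space to a free $\Gamma'$-space. Suppose that for each $R$ the sets $X_{b,R}=p^{-1}(B(b,R))$, $b\in X'$, are equi-embeddable. If $X'$ has a good model, so does $X$. If $\Gamma$ is amenable and the convex space for $X'$ is the unit space, the same can be arranged for $X$.*

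*Proof.* Let $Q$ be a good model of $X'$, with data $\Lambda',\mathcal B',T',Z'$.

*Step 1: kernels.* For integers $j\ge1$, choose embeddings $f_{b,j}$ of $X_{b,j}$ with control functions independent of $b$. By Schoenberg's theorem there are unit vectors $\xi_{b,j}(x)$, $x\in X_{b,j}$, with inner products $\exp(-t_j\|f_{b,j}(x)-f_{b,j}(y)\|^2)$. Take $t_j>0$ so small that $\|\xi_{b,j}(x)-\xi_{b,j}(y)\|^2\le2^{-j}$ when $d(x,y)\le j$. Extend $\xi_{b,j}$ by zero to $X$, and put
$$k_b(x,y)=\sum_{j\ge1}\|\xi_{b,j}(x)-\xi_{b,j}(y)\|^2 .$$
Every term is at most $2$. For $x,y\in X_{b,R}$, each term with $j\ge R$ tends to $2$ uniformly as $d(x,y)\to\infty$. So $k_b$ is a kernel of negative type on $X$, and for $x,y\in X_{b,R}$:

- (i) $k_b(x,y)\le 2R+1$ if $d(x,y)\le R$;
- (ii) for fixed $R$, $k_b(x,y)\to\infty$ as $d(x,y)\to\infty$, uniformly in $b$.

*Step 2: the model.* For $\lambda\in\Lambda$ and $\sigma\in\Lambda'$, put
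$$D_{\lambda,\sigma}=\{x:p\lambda x=\sigma px\},\qquad \kappa_{\lambda,\sigma}(x)=k_{\sigma px}(x,\lambda x).$$
The sets $D_{\lambda,\sigma}$ are $\Gamma$-invariant. For fixed $\lambda$, finitely many of them cover $X$, because $p$ is bornologous. The functions $\kappa_{\lambda,\sigma}$ are bounded by (i).

Choose $\mathcal C$ to contain $p^{-1}(\mathcal B')$, all $D_{\lambda,\sigma}$, and the rational sublevel sets of all $\kappa_{\lambda,\sigma}$. Then $\kappa_{\lambda,\sigma}$ extends continuously to $\Omega$, and $p$ induces a map $\phi:T\to T'$. Setting $\phi[\lambda,t]=[\sigma,\phi t]$ for $t\in D_{\lambda,\sigma}$ gives a continuous homomorphism $\phi:G\to Q$ with $\phi\langle y,x\rangle=\langle py,px\rangle$.

Let
$$M=\{(g,\omega,q)\in G\times\Omega\times Q:\ s(g)=\pi\omega,\ s(q)=\phi\pi\omega\}.$$
This is the transformation groupoid of the action $g(\omega,q)=(g\omega,q\phi(g)^{-1})$. It is covered by compact open copies of $\Omega$ indexed by the pairs $(\lambda,\sigma)$, and the functions $\kappa_{\lambda,\sigma}$ agree on overlaps. They define a continuous $\kappa:M\to[0,\infty)$ with
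$$\kappa(\langle y,x\rangle,x,\langle b,px\rangle)=k_b(x,y).\tag{2.1}$$
The triples in (2.1) are dense in $M$. The action of $\langle y,x\rangle$ sends $(x,\langle b,px\rangle)$ to $(y,\langle b,py\rangle)$, with the same $b$. So the negative type conditions hold at a dense set of units, and by continuity $\kappa$ is of negative type. Moreover:

$(*)$ For compact $C\subset Q$ and $a>0$, the elements $g$ that occur in a triple with $q\in C$, $q\phi(g)^{-1}\in C$ and $\kappa(g,\omega,q)<a$ form a relatively compact subset of $G$.

Indeed, we may take $C$ to be a finite union of sets $[\sigma,T']$. The conditions are then open, so it suffices to consider the triples in (2.1). For these, $x,y\in X_{b,R}$ with $R$ depending only on $C$. By (ii), $d(x,y)$ is bounded, so $\langle y,x\rangle$ lies in a fixed finite union of sets $[\lambda,T]$.

*Step 3: averaging.* The space
$$Z_1=\{(t,\nu)\in T\times\operatorname{Prob}(\Omega):\pi_*\nu=\delta_t\}$$
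is a convex $G$-space. Let $W$ be a second countable proper $Q$-space with cut-off function $c$, and let $V=Z_1\times_{T'}W$. On $G\ltimes V$ define
$$\Psi(g,\nu,w)=\sum_{q\in Q,\ s(q)=\phi s(g)}c(qw)\int\kappa(g,\omega,q)\,d\nu(\omega).$$
Locally this is a finite sum of terms $c(qw)\int\kappa_{\lambda,\sigma}\,d\nu$, so $\Psi$ is continuous. If $s(h)=s(g)$, a change of variables gives
$$\Psi(gh^{-1},h\nu,\phi(h)w)=\sum_qc(qw)\int\kappa\big(gh^{-1},h\omega,q\phi(h)^{-1}\big)\,d\nu(\omega).$$
Hence $\Psi$ is of negative type.

Suppose that $w$ and $\phi(g)w$ lie in a given compact set, and that $\Psi(g,\nu,w)<a$. Since $\Psi$ is an average, $\kappa(g,\omega,q)<a$ for some $\omega$ and some $q$ with $c(qw)>0$. We have $qw=(q\phi(g)^{-1})(\phi(g)w)$, so the cut-off property puts both $q$ and $q\phi(g)^{-1}$ in a fixed compact set. By $(*)$, $g$ lies in a fixed compact set. Thus $\Psi$ is locally proper. By (F2), every separable $G\ltimes V$-algebra lies in $\mathcal P_G$ when regarded as a $G$-algebra.

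*Step 4: conclusion.* Consider the functor $A\mapsto C(Z_1)\otimes_T\phi^*A$ from $KK^Q$ to $KK^G$. It sends an algebra that is proper over $W$ to a $G\ltimes V$-algebra. By Step 3 it therefore sends $\mathcal P_Q$ into $\mathcal P_G$. Applying it to $C(Z')$ gives $C(Z_1\times_{T'}Z')\in\mathcal P_G$. Since $Z_1\times_{T'}Z'$ is a convex $G$-space, $G$ is good.

If $\Gamma$ is amenable, replace $k_b(x,y)$ by an invariant mean of $\gamma\mapsto k_{\gamma b}(\gamma x,\gamma y)$. This preserves negative type, (i) and (ii). The functions $\kappa_{\lambda,\sigma}$ are now $\Gamma$-invariant, so they factor through $T$. Then $\Psi$ does not depend on $\nu$, and we can use $T$ in place of $Z_1$. ∎

## 3. Proof of Theorem 3

### 3.1. Exact families

An *$(R,\varepsilon)$-partition* of a metric space $Y$ is a map $y\mapsto m_y$ to probability measures on a countable set, with $\|m_y-m_{y'}\|_1\le\varepsilon$ when $d(y,y')\le R$. Its *pieces* are the sets $\{y:m_y(i)>0\}$. A family of spaces is *exact*, or has property A uniformly, if for all $R,\varepsilon$ its members have $(R,\varepsilon)$-partitions with a common bound on the diameters of the pieces. We use three standard facts ([DaG], [Gue]).

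- **(E1)** A family is exact if, for all $R,\varepsilon$, its members have $(R,\varepsilon)$-partitions whose pieces together form an exact family.
- **(E2)** Exactness passes to subspaces and to unions of a bounded number of members.
- **(E3)** Exact families are equi-embeddable.

Call a group, or a class of groups, *uniformly exact* if every family of its subgroups, equipped with left-invariant metrics of uniformly bounded geometry, is exact. We show that each group in $\mathcal L$ is uniformly exact.

**Lemma 3.1.** *If two classes are uniformly exact, so is the class of extensions of a member of one by a member of the other. For each $N$, the groups of order at most $N$ and the solvable groups of derived length at most $N$ form uniformly exact classes.*

*Proof.* A subgroup of an extension is an extension of subgroups. Quotient metrics have uniformly bounded geometry. Pull back partitions of the quotients with uniformly bounded pieces. The new pieces are unions of boundedly many cosets of the kernels, so (E2) and (E1) apply.

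Groups of bounded order are covered by (E2). It remains to treat abelian groups. Let $S$ be the $R$-ball about $0$, and let $m_y$ be the law of $y+\sum_{s\in S}n_ss$, with the $n_s$ independent and uniform in $\{1,\dots,L\}$. This is an $(R,2/L)$-partition whose pieces have diameter at most $2|S|LR$. ∎

### 3.2. Reduction to bounded sets of matrices

Let $K$ be either $\mathbb R$ or a field with a non-archimedean absolute value such that $|K^\times|=2^{\mathbb Z}$. We call the latter the *discrete case*. The *size* of $x\in K^\times$ is $\lfloor\log_2|x|\rfloor$.

**Lemma 3.2.** *Let $x\in K^m$ and let $L\geq1$ be an integer. Let $f$ range over the integer polynomials of degree at most $L$ with coefficients in $[-2^L,2^L]$. The nonzero values $f(x)$ have at most $2(L+4)^{2m+2}$ different sizes.*

*Proof.* Take $r$ values whose sizes are distinct and of the same parity. When they are ordered, consecutive absolute values differ by a factor greater than $2$. So their $2^r$ subset sums are distinct. These sums are values of polynomials with coefficients in $[-r2^L,r2^L]$. With $D=(L+1)^m$ we get $2^r\le(4r2^L)^D$. Hence
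$$r\le D(L+2+\log_2r)\le D(L+4)\sqrt r,$$
and $r\le(L+4)^{2m+2}$. ∎

Write $\|\cdot\|$ for the sup norm. In the real case a *norm* on $K^n$ has its usual meaning. It is within a factor $n$ of $v\mapsto\|av\|$ for some $a\in GL_n(K)$. In the discrete case a norm means a function of exactly this form, that is, the gauge of a lattice. In both cases, finite maxima of norms and restrictions to subspaces are norms. For $y\in GL_n(K)$, put $N_y(v)=N(y^{-1}v)$.

Let $\mathcal F$ be a family of subgroups of $GL_n(K)$ with left-invariant metrics of uniformly bounded geometry. Let $V_j$ be the span of the first $j$ basis vectors. Let $\mathcal Y_j(C)$ be the family of subsets $Y$ of members of $\mathcal F$ for which some norm $N$ satisfies
$$N_y\le C\,N_{y'}\ \text{ on }V_j\qquad(y,y'\in Y).$$
In the discrete case we allow only $C=1$.

**Proposition 3.3.** *If $\mathcal Y_n(C)$ is exact for every allowed $C$, then $\mathcal F$ is exact.*

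*Proof.* We have $\mathcal F\subset\mathcal Y_0(1)$. Fix $j<n$ and $C,R,\varepsilon$. We construct $(R,\varepsilon)$-partitions of the members of $\mathcal Y_j(C)$ whose pieces are unions of boundedly many members of one family $\mathcal Y_{j+1}(C')$. Downward induction using (E1) and (E2) then proves the proposition.

Let $k$ bound the cardinality of $R$-balls in $\mathcal F$. In the real case, $\lesssim$ and $\asymp$ involve constants depending only on $n,k,C$, and in Step 4 also on $\varepsilon$. In the discrete case they mean $\le$ and $=$; the estimates then use the ultrametric inequality.

Let $Y\in\mathcal Y_j(C)$ lie in $\Delta\in\mathcal F$. We may take $N(v)=\|av\|$. Choose a basis $f_1,\dots,f_j$ of $V_j$ whose sup norm $|\cdot|$ satisfies $N_y\asymp|\cdot|$ on $V_j$ for all $y\in Y$. Let $e$ be the $(j+1)$-st standard basis vector. For finite nonempty $A\subset Y$, put
$$N_A=\max_{y\in A}N_y,\qquad\lambda(A)=\min_{v\in V_j}N_A(e-v)>0 .$$
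Let $\lambda_y=\lambda(\{y\})$, and let this minimum be attained at $u_y$. The triangle inequality and the minimality of $\lambda_y$ give
$$N_y(e-v)\asymp\max(\lambda_y,|v-u_y|)\qquad(v\in V_j).\tag{3.1}$$
Evaluating at a minimizer for $A$ gives
$$\lambda_y\le\lambda(A),\qquad|u_y-u_{y'}|\lesssim\lambda(A)\qquad(y,y'\in A).\tag{3.2}$$

Let $S$ be the $R$-ball about $1$ in $\Delta$. Make $Y$ a graph by joining points at distance at most $R$. Put
$$A_y=Y\cap yS,\qquad h(y)=\lfloor\log_2\lambda(A_y)\rfloor .$$

*Step 1: $h$ takes at most $P(L)$ values on each set $Y\cap yS^L$, for a polynomial $P$ depending only on $n,k,C$.*

For $y'$ in this set, define $H:K^n\to K^{n|A_{y'}|}$ by $Hv=(ax^{-1}v)_{x\in A_{y'}}$. Then $\lambda(A_{y'})$ is the distance from $He$ to $HV_j$, so
$$\lambda(A_{y'})\asymp\frac{\|Hf_1\wedge\dots\wedge Hf_j\wedge He\|}{\|Hf_1\wedge\dots\wedge Hf_j\|}.$$
In the real case this is the volume formula. In the discrete case, move $HV_j$ to a coordinate subspace by a matrix invertible over the valuation ring.

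Each $x^{-1}$ is a product of $L+1$ elements of $S$ and $y^{-1}$. So the coordinates of both wedge products are integer polynomials in the entries of $a$, of the elements of $S$, and of the vectors $y^{-1}f_i$ and $y^{-1}e$. There are at most $(k+2)n^2$ such entries, and they do not depend on $y'$. The polynomials have degree $O(L)$ and coefficients bounded by $2^{O(L)}$. Lemma 3.2, applied to numerator and denominator, proves the claim.

*Step 2: choosing a scale.* Let $h_r(y)$ be the maximum of $h$ on the graph ball of radius $r$ about $y$. Fix $L\ge2$. For $0\le l\le L$, let $F_l(y)$ be the set of integers $i\ge h_{L-l}(y)$ that occur as the maximum of $h$ along some path of length at most $L+l$ starting at $y$.

This set contains $h_L(y)$ and has at most $P(2L)$ elements. Let $l<L$, and let $y'$ be equal or adjacent to $y$. Then $h_{L-l}(y)\ge h_{L-l-1}(y')\ge h(y')$. Prepending $y'$ to a path therefore shows that $F_l(y)\subset F_{l+1}(y')$.

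Let $\alpha_y$ be the average of the uniform measures on $F_1(y),\dots,F_{L-1}(y)$. For adjacent $y,y'$, both $F_l(y)$ and $F_l(y')$ lie between $F_{l-1}(y)$ and $F_{l+1}(y)$. Using $1-1/t\le\ln t$, we get
$$\|\alpha_y-\alpha_{y'}\|_1\le\frac2{L-1}\sum_{l=1}^{L-1}\ln\frac{|F_{l+1}(y)|}{|F_{l-1}(y)|}\le\frac{4\ln P(2L)}{L-1}.$$
Fix $L$ so that this is at most $\varepsilon/2$.

*Step 3: choosing a position.* If $\alpha_y(i)>0$, then $i\ge h(y)$. So (3.2) gives $|u_y-u_{y'}|\lesssim2^i$ for all neighbours $y'$ of $y$.

In the discrete case, let $\beta_{y,i}$ be the point mass at the closed ball of radius $2^i$ about $u_y$, in the set of all balls of $V_j$. In the real case, let $\theta:\mathbb R^j\to\operatorname{Prob}(\mathbb Z^j)$ be multilinear interpolation. It is Lipschitz, and $\theta(u)$ is supported within distance $1$ of $u$. Put $\beta_{y,i}=\theta(\delta2^{-i}u_y)$, using coordinates in the basis $f_1,\dots,f_j$ and a small constant $\delta>0$.

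In both cases, $\|\beta_{y,i}-\beta_{y',i}\|_1\le\varepsilon/2$ for adjacent $y,y'$ with $\alpha_y(i)>0$. Thus $m_y(i,b)=\alpha_y(i)\beta_{y,i}(b)$ is an $(R,\varepsilon)$-partition.

*Step 4: the pieces.* Let $U$ be the piece indexed by $(i,b)$. There is $u\in V_j$ with $|u_y-u|\lesssim2^i$ for all $y\in U$. For $y\in U$, choose a path of length at most $2L$ from $y$ on which $h$ has maximum $i$. Let $A\subset yS^{2L+1}$ be the union of the sets $A_x$ along this path.

Then $\lambda(A)\ge2^i$. Applying (3.2) along the path gives $\lambda_x\lesssim2^i$ and $|u_x-u|\lesssim2^i$ for all $x\in A$. With (3.1), this yields
$$N_A(e-v)\asymp\max(2^i,|v-u|),\qquad N_A(v)\asymp|v|\qquad(v\in V_j).$$
The right-hand sides do not depend on $y$. By homogeneity, the norms $N_A$ obtained from different $y\in U$ are $\asymp$ to one another on $V_{j+1}$.

Finally, $N_A=(N^T)_y$, where $T=y^{-1}A\subset S^{2L+1}$ and $N^T=\max_{t\in T}N_t$. Split $U$ into at most $2^{k^{2L+1}}$ parts according to $T$. Each part lies in $\mathcal Y_{j+1}(C')$, with norm $N^T$ and a uniform constant $C'$. In the discrete case $C'=1$. ∎

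### 3.3. Discrete subgroups of $GL_n(\mathbb R)$

For each $n$, these form a uniformly exact class. By the Zassenhaus lemma [R, Theorem 8.16], there is a neighbourhood $O$ of $1$ whose intersection with any discrete subgroup lies in a connected nilpotent subgroup. Such subgroups have bounded derived length, by Lie's theorem.

Let $Y\in\mathcal Y_n(C)$ lie in a discrete group $\Delta$, with norm comparable to $\|a\,\cdot\|$, and let $y_0\in Y$. Then $ay_0^{-1}Ya^{-1}$ lies in a compact subset of $GL_n(\mathbb R)$ depending only on $n$ and $C$. Cover this compact set by finitely many sets $O_i$ with $O_i^{-1}O_i\subset O$. It follows that $Y$ lies in boundedly many left cosets of the solvable group $\langle\Delta\cap a^{-1}Oa\rangle$. By Lemma 3.1 and (E2), $\mathcal Y_n(C)$ is exact, so Proposition 3.3 applies.

### 3.4. Finitely generated linear groups

The use of valuations here follows [AS] and [GHW]. Let $\Gamma\subset GL_n(A)$, where $A$ is a finitely generated domain with fraction field $K$. Let $\mathcal O$ be the integral closure of the prime ring in $K$. It is a finite field or the ring of integers of a number field.

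There are discrete valuations $v_1,\dots,v_m$ of $K$ such that every element of $A$ integral at all of them lies in $\mathcal O$. Indeed, by Noether normalization we may assume, after inverting an integer, that $A$ is integral over $B=\mathbb F_p[t_1,\dots,t_d]$ or $B=\mathbb Z[1/s][t_1,\dots,t_d]$. Take all extensions to $K$ of $-\deg$ (if $d>0$) and, in characteristic zero, of the $p$-adic Gauss valuations for $p\mid s$. If $x\in A$ is integral at all of them, the coefficients of its minimal polynomial lie in $B$ and in the corresponding valuation rings. So they lie in the prime ring.

Let $\mathcal G_i$ be the class of subgroups of $\Gamma$ in which all characteristic polynomials are integral at $v_1,\dots,v_i$. For a family in $\mathcal G_{i-1}$ and the valuation $v_i$, each member of $\mathcal Y_n(1)$ lies in a coset of a lattice stabilizer, and this stabilizer belongs to $\mathcal G_i$. By Proposition 3.3, it suffices to show that $\mathcal G_m$ is uniformly exact. Let $\Delta\in\mathcal G_m$.

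*Characteristic zero.* Let $E$ be the additive span of $\Delta$ in $M_n(K)$, and let $J=\{x\in E:\operatorname{tr}(x\Delta)=0\}$. Choose at most $n^2$ elements of $\Delta$ with the same $K$-span as $\Delta$. Taking traces against them embeds $E/J$ in $\mathcal O^{n^2}$. Left multiplication on $E/J$ thus gives a homomorphism $\Delta\to GL_N(\mathbb Z)$, with $N$ independent of $\Delta$.

An element $g$ of the kernel has $g-1\in J$. So $\operatorname{tr}(g^i)=n$ for all $i$, and $g$ is unipotent. By Kolchin's theorem the kernel is nilpotent of class less than $n$. Now apply §3.3 and Lemma 3.1.

*Positive characteristic.* All eigenvalues lie in one finite field $\mathbb F$, independent of $\Delta$. On each composition factor of $\overline K^{\,n}$, the image of $\Delta$ has traces in $\mathbb F$, and it spans the full matrix algebra by Burnside's theorem. An element of this image is therefore determined by its traces against at most $n^2$ fixed elements of the image. So $\Delta$ has a unitriangularizable normal subgroup of index at most $|\mathbb F|^{n^3}$, and Lemma 3.1 applies.

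Uniform exactness passes to subgroups by definition and to extensions by Lemma 3.1. This proves Theorem 3. ∎

## 4. Proof of Theorem 1

**(c)** Apply Theorem 2 to $X\to X/\Gamma\to\mathrm{pt}$, with groups $\Gamma,1,1$. The space $X/\Gamma$ has bounded geometry, and the preimage of an $R$-ball is the $R$-neighbourhood of an orbit. This also gives bijectivity for amenable $\Gamma$.

We reduce the other two cases to (c). Let $Y$ be a set of orbit representatives. The orbits are uniformly coarsely equivalent to the spaces $(\Gamma,d_y)$, $y\in Y$, where $d_y(g,h)=1+d(gy,hy)$ for $g\ne h$. These left-invariant metrics have uniformly bounded geometry, because stabilizers are bounded.

**(a)** Apply Theorem 3 and (E3).

**(b)** Let $\eta$ be a coarse embedding of $\Gamma$. Let $S_{y,j}$ be the $j$-ball about $1$ for $d_y$. By hypothesis, $S_j=\bigcup_yS_{y,j}$ is finite. Choose unit vectors $\zeta_j(g)$ with inner products $\exp(-t_j\|\eta(g)-\eta(h)\|^2)$, with $t_j>0$ so small that $\|\zeta_j(g)-\zeta_j(h)\|^2\le2^{-j}$ whenever $g^{-1}h\in S_j$. Put
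$$\xi_{y,j}(g)=\zeta_j(g)\otimes\delta_{g\langle S_{y,j}\rangle}.$$
Then $\|\xi_{y,j}(g)-\xi_{y,j}(h)\|^2\le2^{-j}$ if $d_y(g,h)\le j$.

Suppose that $\langle\xi_{y,j}(g),\xi_{y,j}(h)\rangle\ge1/2$. Then $g^{-1}h$ lies in $\langle S_{y,j}\rangle$ and in a finite set depending only on $j$. For fixed $j$, only finitely many sets $S_{y,j}$ occur. So the $S_{y,j}$-word length of $g^{-1}h$, and hence $d_y(g,h)$, is bounded in terms of $j$ alone. Therefore the maps $g\mapsto\bigoplus_j(\xi_{y,j}(g)-\xi_{y,j}(1))$ are coarse embeddings of $(\Gamma,d_y)$ with common control functions. ∎

## 5. Proof of Theorem 4

The idea is to move the projection $(1-z)/2$, for a central involution $z$, across a region where $z$ has large displacement. Kazhdan projections make this possible in the Roe algebra, while fixed points obstruct it in $K$-homology. The use of Kazhdan projections against assembly maps goes back to Higson–Lafforgue–Skandalis [HLS].

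### 5.1. A chain of expanders

For a finite group $F$, write $p_F=|F|^{-1}\sum_{f\in F}f\in C^*(F)$.

**Lemma 5.1.** *There are constants $k,\delta>0$ and $\theta<1$ with the following property. For each $m\ge1$ there is a chain of groups $1=F_0<F_1<\dots<F_n=F$, each of index $2$ in the next, with symmetric generating sets $\Sigma_i$ of size at most $k$, such that:*

*(i) some $u_i\in\mathbb C[F_i]$ supported in $\Sigma_i\cup\{1\}$ satisfies $\|u_i^r-p_{F_i}\|\le\theta^r$ for all $r\geq1$;*

*(ii) $F$ has a central involution $c$ of $\Sigma_n$-length at least $(2^m-1)/\delta$.*

*Proof.* Let $M=2^m$ and $A=\mathbb F_2[t]/(t^M)$. For $a=2^{m-1},\dots,2,1$ and odd $b$, the subring $\mathbb F_2[t^{2a},t^{ab}]$ is spanned by the powers $t^{al}$ with $l$ even or $l\ge b$. As $b$ decreases from $M+1$ to $1$, this ring grows from $\mathbb F_2[t^{2a}]$ to $\mathbb F_2[t^a]$, by at most one dimension at each step. We obtain a chain of two-generated local rings from $\mathbb F_2$ to $A$, each of index $2$ in the next.

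For each ring $B$ in the chain, $SL_3(B)=EL_3(B)$ is a quotient of $\Lambda=EL_3(\mathbb F_2[x,y])$. The group $\Lambda$ has property (T) (Shalom and Vaserstein; see [EJ, Theorem 1.1]). The kernel of $SL_3(B)\to SL_3(\mathbb F_2)$ has index $168$ and order $(|B|/2)^8$. These kernels form a chain of $2$-groups, which we refine to a chain $(F_i)$ with steps of index $2$.

Each $F_i$ is the image of a subgroup of $\Lambda$ of index at most $168\cdot2^8$. There are finitely many such subgroups, and each has property (T). Fix a finite symmetric generating set for each of them, independently of $m$. Let $\Sigma_i$ be the image of the relevant set, and let $u_i$ be the image of its lazy random walk operator. Property (T) gives (i).

For $F_n$, use the surjection $x\mapsto t$, $y\mapsto0$. The entries of the elements of $\Sigma_n$ are then polynomials in $t$ of degree at most some constant $\delta$. The element $c=1+t^{M-1}E_{12}$ is a central involution of $F_n$, and comparing degrees gives (ii). ∎

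### 5.2. One block

Fix $m$. Let $G=\mathbb F_2^{\,F}\rtimes F$ be the wreath product. The constant function $1$ is a central involution $z\in G$.

For $1\le i\le n$, let $\chi_i:F_i\to\mathbb F_2$ have kernel $F_{i-1}$. Choose $w_i\in\mathbb F_2^{\,F}$ with $w_i(fx)=\chi_i(f)+w_i(x)$ for $f\in F_i$ and $x\in F$, and put $w_0=1\in G$. In $G$ we have $w_i^2=1$ and $w_ifw_i=fz^{\chi_i(f)}$ for $f\in F_i$.

Put $e=(1-z)/2$ and $p_i=e\,p_{F_i}$. Then $w_ip_iw_i=e\,|F_i|^{-1}\sum_{f\in F_i}(-1)^{\chi_i(f)}f$. Hence
$$p_{i-1}=p_i+w_ip_iw_i,\qquad p_iw_ip_i=0.\tag{5.1}$$
Since $p_Fc=p_F$, we also have
$$p_n=p_F\,(1-zc)/2.\tag{5.2}$$

Let $\ell=2n+2m$. For $0\le i\le\ell$, define symmetric sets $S_i\subset G$ and projections $q_i$ over $\mathbb C[G]$ by
$$S_i=S_{\ell-i}=\Sigma_i\cup\{z,w_i\},\qquad q_i=q_{\ell-i}=p_i\otimes1_{2^i}\qquad(0\le i\le n),$$
$$S_i=\Sigma_n\cup\{zc\},\qquad q_i=q_n\qquad(n<i<\ell-n).$$
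For $0\le i<n$, put
$$v_i=\begin{pmatrix}p_{i+1}\\ p_{i+1}w_{i+1}\end{pmatrix}\otimes1_{2^i},\qquad v_{\ell-1-i}=v_i^*.$$
For $n\le i<\ell-n$, put $v_i=q_n$. By (5.1),
$$v_i^*v_i=q_i,\qquad v_iv_i^*=q_{i+1},\qquad q_0=q_\ell=e.\tag{5.3}$$
Lemma 5.1(i) and (5.2) give the following estimate, uniformly in $m$ and $i$.

$(\dagger)$ For every $r$, the matrix $v_i$ is within $2\theta^r$ in norm of a matrix supported on words of length at most $r+2$ in one of the sets $S_i$, $S_{i+1}$.

### 5.3. The space

Write $G_m,z_m,e_m$ for the objects of block $m$. Let $\Gamma=\bigoplus_{m\ge1}G_m$, a locally finite $2$-group. Divide $\mathbb N$ into consecutive disjoint intervals $[a_m,b_m]$, where $b_m-a_m$ is the number $\ell$ of block $m$. Reindex the $S_i,q_i,v_i$ of that block by this interval, and let $o_m$ be its midpoint.

Give $X=\Gamma\times\mathbb N$ the path metric with the following edges:

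- $(\gamma,i)$ to $(\gamma,i+1)$, of length $1$;
- $(\gamma,i)$ to $(\gamma s,i)$ for $s\in S_i$, of length $1$;
- $(\gamma,i)$ to $(\gamma g,i)$ for $g\in G_j$ and any $j\ge1$, of length $j$.

All edges have length at least $1$, and at most $k+4+\sum_{j\le R}|G_j|$ edges of length at most $R$ leave any vertex. So $X$ has bounded geometry. Left multiplication is a free proper isometric action, and $X/\Gamma$ is isometric to $\mathbb N$. An element $(g_j)\in\Gamma$ moves every point by at most $\sum_{g_j\ne1}j$, because conjugation preserves the set of nontrivial coordinates. This proves assertions 1 and 2.

We call $i$ the *level* of $(\gamma,i)$, and extend the level affinely to Rips complexes.

### 5.4. A class with zero index

Let $x_j^-$ and $x_j^+$ be the midpoints in $P_1(X)$ of the edges $\{(1,a_j),(z_j,a_j)\}$ and $\{(1,b_j),(z_j,b_j)\}$. Both have stabilizer $\langle z_j\rangle$. Let
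$$H_j=\{f\in\ell^2(\Gamma):f(\gamma z_j)=-f(\gamma)\}.$$
For either sign, let $\varphi\in C_0(P_1(X))$ act on $H_j$ by multiplication by $\gamma\mapsto\varphi(\gamma x_j^\pm)$. This gives a covariant representation on $\bigoplus_jH_j$ by compact operators. With trivial grading and the zero operator, it defines a class $\xi^\pm\in K_0^\Gamma(P_1(X))$. Put $\xi=\xi^--\xi^+$.

Realize $C^*(X)^\Gamma$ on $\ell^2(\Gamma)\otimes\mathcal H\otimes\ell^2(\mathbb N)$, with $\mathcal H$ separable and infinite-dimensional. Finite matrices over $\mathbb C[\Gamma]$ act on the first two factors, through the right regular representation and a fixed basis of $\mathcal H$. Let $E_{i,i'}$ be the matrix units on $\ell^2(\mathbb N)$. The indices of $\xi^-$ and $\xi^+$ are the classes of the projections
$$\Pi^-=\sum_je_j\otimes E_{a_j,a_j},\qquad\Pi^+=\sum_je_j\otimes E_{b_j,b_j},$$
which are locally compact and have propagation $1$. Put
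$$V=\sum_j\ \sum_{a_j\le i<b_j}v_i\otimes E_{i+1,i}.$$
By $(\dagger)$, $V$ is within $2\theta^r$ of an invariant, locally compact operator of propagation at most $r+3$. So $V\in C^*(X)^\Gamma$. By (5.3),
$$V^*V=\Pi^-+\Pi,\qquad VV^*=\Pi^++\Pi,\qquad\text{where }\ \Pi=\sum_j\sum_{a_j<i<b_j}q_i\otimes E_{i,i}.$$
Both sums are orthogonal, and $\Pi=V^*V-\Pi^-$ lies in $C^*(X)^\Gamma$. Hence $[\Pi^-]=[\Pi^+]$, that is, $\mu_X^\Gamma(\xi)=0$.

### 5.5. The class has infinite order

Fix $R\ge1$ and put $P=P_R(X)$. We show that $\xi$ has infinite order in $K_0^\Gamma(P)$. Choose $m>2R$ with $(2^m-1)/\delta>R$, and use the notation of block $m$.

*The involution $z=z_m$ fixes no point of $P$ of level $o_m$.* Otherwise the support of that point contains a vertex $x$, of level within $R$ of $o_m$, with $d(x,zx)\le R$. A shortest path from $x$ to $zx$ stays at levels within $2R<m$ of $o_m$. It uses edges of the third kind only for $j\le R<m$.

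Projecting to $G_m$ writes $z$ as a product of at most $R$ elements of $\Sigma_n\cup\{zc\}$. These elements lie in $F\times\langle z\rangle$, where $zc$ is a central involution. The factor $zc$ must occur an odd number of times. So $c$ has $\Sigma_n$-length at most $R$, contrary to Lemma 5.1(ii).

Let $\Phi=G_1\times\dots\times G_m$ and $C=\langle z\rangle$. Let $D$ be the set of points of $P$ of level at most $o_m$ whose support lies in $\Phi\times\mathbb N$. Let $D_0\subset D$ be the part of level $o_m$. Both sets are compact and $C$-invariant, and $C$ acts freely on $D_0$.

A path of length at most $R$ starting at a level at most $o_m$ stays in one coset of $\Phi$. So on the open set of points of level less than $o_m$, the total barycentric weight of $\Phi\times\mathbb N$ takes only the values $0$ and $1$. This weight is continuous, hence $U=D\setminus D_0$ is open in $P$.

Consider the restriction $K_0^\Gamma(P)\to K_0^C(U)$ and the exact sequence
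$$K_0^C(D_0)\longrightarrow K_0^C(D)\longrightarrow K_0^C(U).$$
The part of the cycle $\xi$ lying over $U$ is finite-dimensional. It defines a class $\eta\in K_0^C(D)$ with the same image in $K_0^C(U)$ as $\xi$. It involves the points $\Phi x_j^-$ for $j\le m$ and $\Phi x_j^+$ for $j<m$. Under the map from $D$ to a point, the contributions with $j<m$ cancel in pairs. So $\eta$ maps to
$$[H_m\cap\ell^2(\Phi)]=\tfrac12|\Phi|\cdot\mathrm{sgn}$$
in the representation ring of $C$.

Suppose that $N\xi=0$ with $N\ne0$. Then $N\eta$ comes from $K_0^C(D_0)$. Since $C$ acts freely on $D_0$, the element $1-\mathrm{sgn}$ is a class of rank zero in $K_C^0(D_0)=K^0(D_0/C)$, and so it is nilpotent there. A power of $1-\mathrm{sgn}$ therefore annihilates $K_0^C(D_0)$. It follows that, for some $r$,
$$(1-\mathrm{sgn})^r\cdot\tfrac12N|\Phi|\,\mathrm{sgn}=0.$$
But the character of the left-hand side at $z$ is $-2^{r-1}N|\Phi|\neq0$, a contradiction.

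Since $R$ was arbitrary, $\xi$ has infinite order in $\varinjlim_RK_0^\Gamma(P_R(X))$. This proves Theorem 4. ∎
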